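\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Zcal}{\mathcal{Z}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\dist}{dist}

\title{{\bf Laminarity of random Green currents\\ in every dimension}}
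\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Green currents $T^q$ of a random sequence of endomorphisms of $\Pp^k$ are shown to be almost surely laminar outside the support of $T^{q+1}$, in every dimension and every bidegree. Arbitrarily small and arbitrarily rare random perturbations of any given map are enough. We also determine the woven part of $T^q$ on the whole of $\Pp^k$: it is laminar, and it is exactly the part where the $(q+1)$-th Lyapunov exponent is negative.
\end{abstract}

Keywords: Green currents, laminarity, random iteration.

Classification: 32U40, 32H50, 37H15.

\section*{Introduction}

This article is about the geometry of the Green currents of endomorphisms of $\Pp^k$. Let $f$ be such an endomorphism, of degree $d\geq 2$, and let $T$ be its Green current. The sets $J_q=\supp T^q$ decrease from the Julia set $J_1$ to the support $J_k$ of the measure of maximal entropy. A problem which goes back to Fornæss and Sibony \cite{FS1} is whether $J_q\setminus J_{q+1}$ is filled, up to a set of zero trace measure for $T^q$, by \emph{Fatou discs} of dimension $k-q$. These are submanifolds on which the iterates are equicontinuous. A stronger form of the problem asks whether $T^q$ is laminar outside $J_{q+1}$ (see \cite{Du2}).

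Since $T^q$ is a limit of normalized preimages of linear subspaces, one may try to use a general criterion on limits of analytic sets. After the results of \cite{BLS}, \cite{Du1}, \cite{dT1} and \cite{Di}, de Thélin obtained the following one, with such applications in view.

\begin{theorem*}[\cite{dT3}]
Consider smooth analytic subsets $M_n$ of a ball, all of the same dimension, whose curvature is $O(\mathrm{Volume}(M_n))$. Every cluster value of $[M_n]/\mathrm{Volume}(M_n)$ is woven, and it is laminar in codimension one.
\end{theorem*}

This applies for instance to Hénon-like maps \cite{BDR}. For endomorphisms the hypothesis is hard to check, and laminarity has been obtained under assumptions on the dynamics. It is known for Axiom A maps of $\Pp^2$ \cite{FS2}, for postcritically finite maps of $\Pp^2$ \cite{dT1}, in the basins of certain attracting sets of $\Pp^2$ \cite{Da}, and for $T^{k-1}$ in the basin of infinity of a regular polynomial map \cite{BJ}. For generic maps of $\Pp^2$, the genus estimate of \cite{dT2} misses the criterion by a subexponential factor. For every $f$, Dujardin found $k-q$ tangent directions without exponential expansion at almost every point of $J_q\setminus J_{q+1}$ \cite{Du2}. He then showed that they need not be tangent to discs.

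\begin{theorem*}[\cite{Du3}]
In each degree $d\geq3$ there is an endomorphism of $\Pp^2$ whose Green current is not laminar outside $J_2$.
\end{theorem*}

Our aim is to show that this failure disappears, for every map and in every dimension, as soon as the iteration is slightly random.

Let $\mm$ be a compactly supported probability measure on the space of endomorphisms of $\Pp^k$ of degree $d\geq2$. Let $f_1,f_2,\dots$ be independent maps with law $\mm$, and put $f^n=f_n\circ\dots\circ f_1$. Such a sequence has a Green current $T$, and sets $J_q=\supp T^q$ (see \cite{FW}, \cite{P}, \cite{dT4}, \cite{Ba}). Denote by $\overline\mm$ the law of $u\circ f_1$, where $u\in U(k+1)$ is an independent Haar distributed rotation. We say that $\mm$ is \emph{noisy} if $\mm$ and $\overline\mm$ are not mutually singular.

Every law which is not singular with respect to Lebesgue measure is noisy. So is the following one. Fix any endomorphism $f$ and two numbers $\varepsilon,\varepsilon'\in(0,1)$, and let $f_n=u_n\circ f$. Here $u_n$ is the identity with probability $1-\varepsilon'$, and is otherwise uniform in the $\varepsilon$-neighbourhood of the identity in $U(k+1)$.

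\begin{theorem}\label{thm1}
If $\mm$ is noisy, then almost surely, for every $1\leq q\leq k-1$, the current $T^q$ is laminar in $\Pp^k\setminus J_{q+1}$. Its leaves there are contracted exponentially fast by $f^n$.
\end{theorem}

This follows from a description of the analytic structure of $T^q$ on all of $\Pp^k$. We write $a_1\geq\dots\geq a_k$ for the singular values of a linear map, and $\sigma$ for the trace measure of $T^q$.

\begin{theorem}\label{thm2}
Let $\mm$ be noisy and $1\leq q\leq k-1$. Almost every sequence $(f_n)$ has the following properties.
\begin{enumerate}
\item For $\sigma$-almost every $x$, the limits $\lambda_i(x)=\lim\frac1n\log a_i(D_xf^n)$ exist in $[-\infty,\infty)$. They belong to a finite set which depends only on $\mm$, and $\lambda_q\geq\frac12\log d$.
\item The restriction $T_-$ of $T^q$ to $\{\lambda_{q+1}<0\}$ is laminar in $\Pp^k$, with exponentially contracted leaves.
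\item The remainder $T_+=T^q-T_-$ is carried by $J_{q+1}$. Through $\sigma$-almost every point of $\{\lambda_{q+1}\geq0\}$ there passes no Fatou disc of dimension $k-q$.
\item Every woven current dominated by $T^q$ in an open set is dominated there by $T_-$.
\end{enumerate}
\end{theorem}

Thus, in any open set, $T^q$ is woven if and only if it is laminar, if and only if $\lambda_{q+1}<0$ almost everywhere. Both extreme cases occur: we give laws for which $T^q$ is laminar on all of $\Pp^k$, and laws for which it has no woven part at all. Dujardin's example, with $\mm$ a Dirac mass, shows that some hypothesis on $\mm$ is needed. Independence is essential in our proof, and we do not settle the problem for the iterates of a single generic map.

Several ingredients are borrowed. Noise was used to regularize averaged Green currents in \cite{FW}, and to obtain finitely many ergodic components in \cite{A}. Lemma \ref{outside} is the integration by parts behind the Fatou directions of \cite{Du2}. Lemma \ref{graph} is a finite time form of the stable manifold theorem (see \cite{R}), and laminarity was derived from Pesin theory in \cite{BLS} and \cite{Da}. The final passage to the limit over a grid follows \cite{Du1}, \cite{Di} and \cite{dT3}. The new points are a Markov chain which describes the non-invariant measure $\sigma$, the treatment of the zero exponent, which is the one in Dujardin's example, and the proof of (4). No curvature is estimated: we count good islands by means of the exponents.

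The text is organized as follows. Section \ref{prelim} contains preliminaries, and Section \ref{exponents} constructs the exponents. Section \ref{positive} treats the case $\lambda_{q+1}\geq0$, and Section \ref{negative} the case $\lambda_{q+1}<0$. The examples are in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

We fix $1\leq q\leq k-1$ and put $s=k-q$. The Fubini--Study form $\omega$ is normalized by $\int\omega^k=1$. The mass of a positive current $S$ of bidimension $(s,s)$ is $\|S\|=\int S\wedge\omega^s$.

\subsection{Woven and laminar currents}

\begin{definition}
A positive current of bidimension $(s,s)$ is \emph{uniformly woven} in an open set if it is locally of the form $\int[\Gamma]\,d\nu(\Gamma)$, where the $\Gamma$ are irreducible analytic sets of dimension $s$ and of bounded volume. It is \emph{uniformly laminar} if they can be chosen pairwise disjoint.
\end{definition}

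\begin{definition}
A positive current $S$ is \emph{woven} (respectively \emph{laminar}) if it is the limit of an increasing sequence $S_i$, where $S_i$ is uniformly woven (respectively uniformly laminar) in an open set whose boundary is not charged by $S$, and is zero elsewhere.
\end{definition}

\subsection{Green currents}

Since $\supp\mm$ is compact, we can write $d^{-1}f^*\omega=\omega+dd^c\varphi_f$ with $\varphi_f$ smooth and uniformly bounded. Summing a geometric series gives
\begin{equation}\label{green}
d^{-n}(f^n)^*\omega=\omega+dd^cv_n,\qquad T=\omega+dd^cv,\qquad \|v-v_n\|_\infty\leq Cd^{-n}.
\end{equation}
Hence $d^{-qn}(f^n)^*\omega^q\to T^q$, and $\sigma=T^q\wedge\omega^s$ is a probability measure which does not charge proper analytic sets.

\begin{lemma}\label{outside}
If $\chi\geq0$ is smooth and supported outside $J_{q+1}$, the integrals $\int\chi\,T^q\wedge(f^n)^*\omega\wedge\omega^{s-1}$ are bounded.
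\end{lemma}

\begin{proof}
We have $(f^n)^*\omega=d^nT+d^ndd^c(v_n-v)$ and $\chi T^{q+1}=0$. So the integral equals $d^n\int(v_n-v)\,dd^c\chi\wedge T^q\wedge\omega^{s-1}$, and we use \eqref{green}.
\end{proof}

\subsection{Grouping the maps}

If $\mm\geq\theta\nu\neq0$ for some rotation invariant measure $\nu$, then $\overline\mm\geq\overline\theta\nu$, where the rotation average $\overline\theta$ is positive $\nu$-almost everywhere on $\{\theta>0\}$. So $\mm$ is noisy. This justifies the examples given in the introduction.

From now on $\mm$ is noisy. Let $\mm_0=\min(\mm,\overline\mm)$ and let $p\in(0,1]$ be its mass. We draw each $f_n$ from $\mm_0/p$ with probability $p$, and from the normalization of $\mm-\mm_0$ otherwise. Let $t_1<t_2<\cdots$ be the times of the first kind, and put $t_0=0$ and
$$\tau_j=t_j-t_{j-1},\quad F_j=f_{t_j}\circ\dots\circ f_{t_{j-1}+1},\quad F^n=F_n\circ\dots\circ F_1,\quad D_n=\deg F^n=d^{t_n}.$$
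The $F_j$ are independent, with a common law $\nn$. We denote by $(\Omega,\PP)$ the space of the sequences $(F_j)$, and by $\EE$ the expectation. Replacing $\mm_0$ by $\overline\mm$ in the last letter of each block, we find a measure $\widetilde\nn$ such that
\begin{equation}\label{noise}
\nn\leq\widetilde\nn,\qquad \widetilde\nn\text{ has mass }1/p,\qquad \widetilde\nn\text{ is invariant under }F\mapsto u\circ F.
\end{equation}
This is the only way in which the hypothesis will be used.

We have $\|DF_j\|\leq e^{C\tau_j}$. Almost surely $\tau_j=O(\log j)$ and $t_n/n\to1/p$. Consequently the existence and the value of the $\lambda_i$, as well as exponential contraction, can be checked along the times $t_n$.

\section{The exponents of the trace measure}\label{exponents}

The measure $\sigma$ is not invariant. We first lift it to a flag manifold. We then show that the joint law of the sequence and of the flag is a Markov chain, which is attracted by finitely many stationary states. The exponents will come from Oseledets' theorem for these states.

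\subsection{Lifting currents to flags}

Let $X$ be the manifold of flags $z=(x,V,W)$, where $V\subset W\subset T_x\Pp^k$ have dimensions $q$ and $q+1$. The group $U(k+1)$ acts transitively on $X$. We write $dz$ for the invariant probability measure, and use similar notation on Grassmannians.

For an $(r,r)$-form $\alpha$ and a tangent $r$-plane $U$, define $\alpha(U)$ by $\alpha|_U=\alpha(U)\,\omega^r|_U$. The mean of $\alpha(U)$ over the $r$-planes at a point is $\alpha\wedge\omega^{k-r}/\omega^k$. For an endomorphism $F$, put $\Jac(F,U)=(F^*\omega^r)(U)$. This is the product of the squares of the singular values of $DF|_U$. Its mean over all points and all $r$-planes is $(\deg F)^r$. We set
$$w(F,z)=\frac{\Jac(F,V)}{(\deg F)^q},\qquad \xi(F,z)=\log\frac{\Jac(F,W)}{\Jac(F,V)}.$$
Then $\int w(F,z)\,dz=1$. Neither $w$ nor $\xi$ changes when $F$ is replaced by $u\circ F$.

Outside its critical set, $F$ acts on flags. We write $z_n=(x_n,V_n,W_n)$ for the image of $z$ by $F^n$, and
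$$w_n=w(F^n,z)=\prod_{j=1}^nw(F_j,z_{j-1}),\qquad \Xi_n=\xi(F^n,z)=\sum_{j=1}^n\xi(F_j,z_{j-1}).$$

To a smooth positive $(q,q)$-form $\alpha$ we attach the measure $\widehat\alpha=\alpha(V)\,dz$ on $X$. This extends by continuity to positive currents $S$. The measure $\widehat S$ projects onto the trace measure of $S$. Writing $S$ as a measurable form times its trace measure, we see that the conditional measures of $\widehat S$ on the fibres of $X\to\Pp^k$ are absolutely continuous.

If $V$ and $E$ are subspaces of $T_x\Pp^k$ of dimensions $q$ and $s$, we put $\sin(V,E)=|\ell(v)|$. Here $v$ is a unit $q$-vector spanning $V$, and $\ell$ is a unit $q$-covector conormal to $E$. This number is the product of the sines of the principal angles. For a submanifold $\Gamma$ of dimension $s$, the conditional law of $V$ under $\widehat{[\Gamma]}$ is $\binom kq\sin^2(V,T_x\Gamma)\,dV$.

\subsection{The Markov chain}

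\begin{lemma}\label{avg}
Let $n\geq1$. Let $\Phi\geq0$ be a function of $(F_1,\dots,F_n,z)$ which is unchanged by $F_n\mapsto u\circ F_n$, and assume that $\int\Phi\,dz\leq c$ for all choices of the maps. Then, for every $\psi\geq0$,
$$\EE\int\Phi\,\psi(z_n)\,dz\leq\frac cp\int\psi\,dz.$$
\end{lemma}

\begin{proof}
Replace the law of $F_n$ by $\widetilde\nn$ and average over $u$. This replaces $\psi(z_n)$ by $\int\psi\,dz$.
\end{proof}

Consider the operator $Q\psi(z)=\EE[w_1\psi(z_1)]$ on $L^1(X)$. We have $Q^n\psi=\EE[w_n\psi(z_n)]$, and Lemma \ref{avg} gives $\|Q^n\|\leq1/p$. By \eqref{noise}, $Q$ has a kernel bounded by the integrable function $H(z)=\int w(F,z)\,d\widetilde\nn(F)$. By dominated convergence it follows that
\begin{equation}\label{compact}
Q\text{ maps weakly convergent sequences of }L^1(X)\text{ to norm convergent ones.}
\end{equation}

Put $R_N=D_N^{-q}(F^N)^*\omega^q$. On $\Omega\times X$ we define the probability measures
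$$\MM_N=\PP\otimes\widehat{R_N}=w_N\,d\PP\,dz,\qquad \MM=\PP\otimes\widehat{T^q}.$$
Let $\Fcal_n$ be the $\sigma$-algebra generated by $z,F_1,\dots,F_n$.

\begin{proposition}\label{chain}
The functions $Q^N1$ converge in $L^1(X)$ to a function $h$ with $Qh=h$ and $\int h\,dz=1$. On $\Fcal_n$ we have
\begin{equation}\label{density}
\MM=w_n\,h(z_n)\,d\PP\,dz,
\end{equation}
and for $N\geq n$ the total variation of $\MM_N-\MM$ on $\Fcal_n$ is at most $p^{-1}\|Q^{N-n}1-h\|_1$.
\end{proposition}

\begin{proof}
The measures $Q^N1\,dz=\EE\widehat{R_N}$ have mass one and converge weakly to $\EE\widehat{T^q}$. For $N\geq1$ their densities are at most $H$. So the limit has a density $h$, and $Q^N1\to h$ weakly in $L^1$. By \eqref{compact} the convergence holds in norm, and $Qh=h$.

On $\Fcal_n$, the measure $\MM_N$ has density $w_n\,(Q^{N-n}1)(z_n)$. Its distance to the right hand side of \eqref{density} is thus at most $\|Q^n|Q^{N-n}1-h|\|_1$. On the other hand, $\MM_N\to\MM$ on products of a bounded function of $(F_1,\dots,F_n)$ and a continuous function of $z$. This gives both assertions.
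\end{proof}

So $(z_n)$ is a Markov chain under $\MM$. Let $\Theta$ be the map which shifts the sequence $(F_j)$ and replaces $z$ by $z_1$. Define $\rho_n$ by $\int\psi\rho_n\,dz=\int Q^n\psi\,dz$, so that $0\leq\rho_n\leq1/p$. The product form of the densities gives
\begin{equation}\label{push}
\Theta^n_*\MM=\rho_n(z)\,\MM,\qquad \Theta^n_*\MM_N=\rho_n(z)\,\MM_{N-n}\quad(n\leq N).
\end{equation}

\begin{proposition}\label{stationary}
There is a $\Theta$-invariant probability measure $\MM_\infty=\rho(z)\MM$, with $\rho\leq1/p$, which agrees with $\MM$ on the $\Theta$-invariant sets. Up to null sets, there are only finitely many invariant sets.
\end{proposition}

\begin{proof}
Let $\rho$ be a weak$^*$ limit in $L^\infty(X)$ of a subsequence of the Cesàro means of the $\rho_n$. Along this subsequence, the Cesàro means of $\Theta^n_*\MM$ converge to $\rho\MM$ on every measurable set. This proves the first assertion.

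For an invariant set $A$, put $h_A=h\cdot\MM(A\,|\,z)$. The Markov property gives $Qh_A=h_A$ and $\MM(A\,|\,\Fcal_n)=(h_A/h)(z_n)$, which tends to $\mathbf 1_A$. So disjoint invariant sets of positive measure yield linearly independent fixed points of $Q$. The unit ball of the space of fixed points is dominated by $H$, hence it is weakly sequentially compact. By \eqref{compact} it is compact, and this space has finite dimension.
\end{proof}

In particular, a $\Theta$-invariant property which holds $\MM_\infty$-almost everywhere holds $\MM$-almost everywhere. By Fubini's theorem, it then holds $\widehat{T^q}$-almost everywhere for almost every sequence.

\subsection{Existence of the exponents}

For $i\leq j$, let $A_{ij}$ be the differential of $F_j\circ\dots\circ F_{i+1}$ at $x_i$. Let $\overline A_{ij}:T_{x_i}\Pp^k/V_i\to T_{x_j}\Pp^k/V_j$ be the induced map. Note that
\begin{equation}\label{quotient}
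e^{\Xi_n}\leq\|\overline A_{0n}\|^2\leq\|\Lambda^{q+1}A_{0n}\|^2/\Jac(F^n,V).
\end{equation}

\begin{proposition}\label{expo}
Assertion (1) of Theorem \ref{thm2} holds. Moreover
\begin{equation}\label{inverse}
\int D_n\,\|(A_{0n}|_V)^{-1}\|^2\,d\MM\leq C,
\end{equation}
and $\MM$-almost everywhere both $\Xi_n/2t_n$ and $t_n^{-1}\log\|\overline A_{0n}\|$ tend to $\lambda_{q+1}$.
\end{proposition}

\begin{proof}
The function $\Phi=D_nw_n\|(A_{0n}|_V)^{-1}\|^2$ equals $D_n^{1-q}\|\Lambda^{q-1}(A_{0n}|_V)\|^2$. It is at most a constant times $D_n^{1-q}$ times the mean of $\Jac(F^n,U)$ over the $(q-1)$-planes $U$ at $x$. Hence $\int\Phi\,dz\leq C$, and \eqref{inverse} follows from \eqref{density} and Lemma \ref{avg}. By the Borel--Cantelli lemma, for almost every point and all large $n$,
\begin{equation}\label{expand}
a_q(A_{0n})^{-2}\leq\|(A_{0n}|_V)^{-1}\|^2\leq n^2d^{-t_n}.
\end{equation}

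Since $\log^+\|DF_1\|\leq C\tau_1$ is integrable, the one-sided Oseledets theorem (see \cite{R}) applies under $\MM_\infty$ to each exterior power of the differential. It shows that the $\lambda_i$ exist. It also shows that $t_n^{-1}\log|\Lambda^rA_{0n}v|$ tends to $\lambda_1+\dots+\lambda_r$ for all $v$ outside a proper subspace of $\Lambda^rT_x\Pp^k$. These are invariant properties of the sequence and of $x$, so they hold $\MM$-almost everywhere. The $\lambda_i$ are invariant functions, so they take finitely many values. By \eqref{expand}, $\lambda_q\geq\frac12\log d$.

Decomposable vectors span $\Lambda^rT_x\Pp^k$, and the law of $(V,W)$ given the sequence and $x$ is absolutely continuous. So almost surely $V$ and $W$ have the maximal growth rates. We conclude with \eqref{quotient}.
\end{proof}

\section{The case of a non-negative exponent}\label{positive}

Here we prove assertions (3) and (4). We first show that when $\lambda_{q+1}\geq0$, the noise forces $\Xi_n$ to take values much larger than $\sqrt n$. This is incompatible with Lemma \ref{outside}, and with the presence of a Fatou disc. We then show that the leaves of a woven current dominated by $T^q$ are always Fatou discs.

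\subsection{Fluctuations}

\begin{proposition}\label{fluct}
We have $\limsup\Xi_n/\sqrt n=+\infty$, $\MM$-almost everywhere on $\{\lambda_{q+1}\geq0\}$.
\end{proposition}

\begin{proof}
The property is invariant, so we work under $\MM_\infty$. The idea is to isolate in $\Xi_n$ a sum of conditionally independent terms.

\medskip\noindent{\bf 1) Conditioning.}
For an endomorphism $F$ of degree at least two, the level sets of $\xi(F,\cdot)$ have Lebesgue measure zero. Indeed, for $c>0$ the function $\Jac(F,W)-c\Jac(F,V)$ is real analytic on $X$. It is not identically zero: at a generic critical point $DF$ has rank $k-1$, and we can choose a flag such that $W$ contains the kernel and $V$ does not.

Let $c_j$ be the class of $F_j$ modulo $F\mapsto u\circ F$. Then $\xi_j=\xi(F_j,z_{j-1})$ depends only on $(c_j,z_{j-1})$. By \eqref{noise}, for almost every $z$ the image of $w(F_1,z)\,d\nn(F_1)$ by $F_1\mapsto(c_1,z_1)$ has a density $\kappa(c_1,z,z_1)$, with respect to the product of the image of $\widetilde\nn$ and $dz_1$. Thus the law of $(z_0,c_1,z_1,\dots,c_n,z_n)$ has density
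$$\rho(z_0)\prod_{j=1}^n\kappa(c_j,z_{j-1},z_j)\;h(z_n).$$
Given all the $c_j$ and all the $z_{2j}$, the flags $z_{2j-1}$ are therefore independent. The density of $z_{2j-1}$ is proportional to $\kappa(c_{2j-1},z_{2j-2},\cdot)\,\kappa(c_{2j},\cdot,z_{2j})$. So the $\xi_{2j}$ are conditionally independent, and their conditional laws have no atoms.

Let $\Zcal$ be the $\sigma$-algebra generated by the $c_j$, the $z_{2j}$ and the integer parts of the $\xi_{2j}$. Given $\Zcal$, the $\xi_{2j}$ are still independent and without atoms. Let $Y_j$ be the difference between $\xi_{2j}$ and its conditional mean, and let $b_j>0$ be its conditional variance. Then $|Y_j|\leq1$ and
$$\Xi_{2n}=\sum_{j=1}^n\eta_j+\sum_{j=1}^nY_j,$$
where $\eta_j=\xi_{2j-1}+\xi_{2j}-Y_j$ is $\Zcal$-measurable. The conditional laws above are given by the same formula for every $j$, so $(\eta_j)$ and $(b_j)$ are stationary sequences.

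\medskip\noindent{\bf 2) The two sums.}
We have $\frac1n\sum_{j\leq n}Y_j\to0$ almost surely. So, up to a null set, $\{\lambda_{q+1}\geq0\}$ is the $\Zcal$-measurable event $\{\lim\frac1n\sum_{j\leq n}\eta_j\geq0\}$.

A theorem of Kesten \cite{K} says that, for a stationary real sequence, $\limsup\frac1n\sum_{j\leq n}\eta_j<0$ almost everywhere on the set where $\sum_{j\leq n}\eta_j\to-\infty$. On our event there is therefore an infinite set $I$ of integers, depending $\Zcal$-measurably on the point, along which $\sum_{j\leq n}\eta_j$ is bounded below.

By Birkhoff's theorem, $\frac1n\sum_{j\leq n}b_j$ has a positive limit. Conditionally on $\Zcal$, the central limit theorem shows that $n^{-1/2}\sum_{j\leq n}Y_j$ converges in law to a non-degenerate Gaussian. For each real $t$, the event
$$\limsup_{n\in I}\;n^{-1/2}\sum_{j\leq n}Y_j\geq t$$
thus has positive conditional probability. By Kolmogorov's zero-one law, this probability is one. The proposition follows.
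\end{proof}

\subsection{Passage from the fluctuations to $J_{q+1}$ and to Fatou discs}

We now prove assertion (3). Fix a sequence for which Proposition \ref{fluct} holds $\widehat{T^q}$-almost everywhere.

For a positive $(q,q)$-form $\beta$, the number $(\beta\wedge\omega)(W)$ is the mean of $\beta$ over the hyperplanes of $W$. Since $\beta$ defines a non-negative Hermitian form on the normals to these hyperplanes, $\beta(V)\leq(q+1)(\beta\wedge\omega)(W)$. For $N\geq n$ we have $R_N=(F^n)^*\beta$ with $\beta$ smooth and positive. Outside the critical set we get
$$e^{\Xi_n}R_N(V)=\Jac(F^n,W)\,\beta(V_n)\leq(q+1)\,\big(R_N\wedge(F^n)^*\omega\big)(W).$$
Multiply by a function $\chi$ as in Lemma \ref{outside}, integrate, and let $N\to\infty$. The function $e^{\Xi_n}$, extended by zero over the critical set, is lower semicontinuous. Therefore
$$\int\chi\,e^{\Xi_n}\,d\widehat{T^q}\leq(q+1)\int\chi\,T^q\wedge(F^n)^*\omega\wedge\omega^{s-1}=O(1).$$
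By the Borel--Cantelli lemma, $\Xi_n\leq2\log n$ for large $n$, at almost every flag over $\Pp^k\setminus J_{q+1}$. So $\lambda_{q+1}<0$ almost everywhere outside $J_{q+1}$.

Suppose now that a Fatou disc $\Gamma$ of dimension $s$ passes through $x$. The Cauchy estimates bound $\|A_{0n}|_{T_x\Gamma}\|$. Hence $\|\overline A_{0n}\|$ is bounded for every $V$ transverse to $\Gamma$. By \eqref{quotient}, $\Xi_n$ is bounded above for almost every flag at $x$. Proposition \ref{fluct} excludes this for $\sigma$-almost every $x$ with $\lambda_{q+1}(x)\geq0$. This proves (3).

\subsection{Absence of a woven part}

\begin{proposition}\label{fatou}
Almost every sequence has the following property. If $S=\int[\Gamma]\,d\nu(\Gamma)$ is uniformly woven in an open set and $S\leq T^q$, then for $\nu$-almost every $\Gamma$ the regular part of $\Gamma$ is a Fatou disc.
\end{proposition}

\begin{proof}
We show that the conormal forms of $\Gamma$, transported by the dynamics, remain holomorphic and small. The negativity of the cotangent bundle of $\Pp^k$ will then force $T$ to vanish on $\Gamma$.

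\medskip\noindent{\bf 1) An $L^2$ estimate.}
Suppose that $x$ is not critical for $F^n$. Let $\Psi_n(x,V)\,dV$ be the probability measure on the $q$-planes at $x$ whose image by $A_{0n}$ is the uniform measure. The function $\Psi_n$ is unchanged by $F_n\mapsto u\circ F_n$, and $\int\Psi_n\,dz=1$. By \eqref{density} and Lemma \ref{avg}, the quantity
$$I_n=\int\Psi_n\,w_n^{-1}\,d\widehat{T^q}$$
satisfies $\EE I_n=\EE\int\Psi_n\,h(z_n)\,dz\leq1/p$. Hence almost surely $\sum_nD_n^{-q}I_n<\infty$. We fix such a sequence, and then a current $S$ as in the statement.

Since $\sigma$ does not charge the critical sets, $\nu$-almost no $\Gamma$ is contained in one of them. At a regular and non-critical point $x$ of $\Gamma$, let $\ell$ be a unit $q$-covector conormal to $\Gamma$. Let $\theta_n=\ell\circ\Lambda^qA_{0n}^{-1}$, which is a $q$-covector at $x_n$. If $v$ and $v'$ are unit $q$-vectors spanning $V$ and $V_n$, then
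$$\sin^2(V,T_x\Gamma)=|\ell(v)|^2=\Jac(F^n,V)\,|\theta_n(v')|^2.$$
Under $\Psi_n\,dV$ the plane $V_n$ is uniform, and the mean of $\binom kq|\theta_n(v')|^2$ is $\|\theta_n\|^2$. Since $\widehat S\leq\widehat{T^q}$, we obtain
$$\int\Big(\int_\Gamma\|\theta_n\|^2\,\omega^s\Big)d\nu(\Gamma)=D_n^{-q}\int\Psi_nw_n^{-1}\,d\widehat S\leq D_n^{-q}I_n.$$
So $\sum_n\int_\Gamma\|\theta_n\|^2\,\omega^s<\infty$ for $\nu$-almost every $\Gamma$.

\medskip\noindent{\bf 2) Vanishing of $T$ on $\Gamma$.}
Take a small ball in the regular part of such a $\Gamma$, and now choose $\ell$ holomorphic and without zeros on it. This changes the norms by bounded factors. Then $\theta_n$ is a meromorphic section of $(F^n)^*\Omega^q_{\Pp^k}$. It is square integrable, hence holomorphic.

Let $Z_n$ be a holomorphic lift of $F^n$ to $\Cc^{k+1}\setminus\{0\}$ on this ball. Pulling $\theta_n$ back to the point $Z_n$ gives a holomorphic map with values in $\Lambda^q(\Cc^{k+1})^*$. Its Euclidean norm is a constant times $\|\theta_n\|\,|Z_n|^{-q}$. The logarithm of this norm is plurisubharmonic, that is,
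$$dd^c\log\|\theta_n\|\geq q\,(F^n)^*\omega\quad\text{on }\Gamma.$$
The positive part of $\log\|\theta_n\|$ is bounded in $L^1$. Moreover $\|\theta_n\|\geq\|\ell\|\,\|A_{0n}\|^{-q}\geq e^{-Ct_n}$. Thus $D_n^{-1}\log\|\theta_n\|\to0$ in $L^1$. Dividing by $D_n$ and using \eqref{green}, we find that $T|_\Gamma=0$.

By \eqref{green} again, $(f^n)^*\omega|_\Gamma=d^ndd^c(v_n-v)$ has uniformly bounded potentials. On the ball we can therefore choose holomorphic lifts of all the $f^n$ with values in a fixed compact subset of $\Cc^{k+1}\setminus\{0\}$. By Montel's theorem they form a normal family.
\end{proof}

By (3), a current $S$ as in Proposition \ref{fatou} gives no mass to $\{\lambda_{q+1}\geq0\}$. Hence $S\leq T_-$. Passing to increasing limits, we get assertion (4).

\section{The case of a negative exponent}\label{negative}

It remains to prove (2). We have $R_N=D_N^{-q}\int[(F^N)^{-1}L]\,dL$, where $L$ runs over the linear subspaces of dimension $s$. We first construct graphs of definite size in $(F^N)^{-1}L$, through the points which are hyperbolic up to time $N$. We then bound the mass of these points from below. Finally we let $N$ tend to infinity.

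Fix $\gamma>0$ such that all the negative values of $\lambda_{q+1}$ are smaller than $-2\gamma$, and put $\epsilon=\gamma/4$.

\subsection{Construction of the graphs}

Let $K\geq1$ and $N\leq\infty$. A point $x$ is \emph{$(K,N)$-regular} if there are splittings $T_{x_j}\Pp^k=V_j\oplus E_j$ for $0\leq j\leq N$, with $\dim V_j=q$ and with projections $P^V_j,P^E_j$, such that for $0\leq i\leq j\leq N$ we have $A_{ij}V_i=V_j$, $A_{ij}E_i\subset E_j$ and
\begin{equation}\label{regular}
\|A_{ij}P_i^E\|\leq Ke^{\epsilon j-2\gamma(j-i)},\qquad \|(A_{ij}|_{V_i})^{-1}P_j^V\|\leq Ke^{\epsilon j}.
\end{equation}
These conditions are closed. By diagonal extraction, a limit of $(K,N)$-regular points with $N\to\infty$ is $(K,\infty)$-regular.

We use affine charts centred at the $x_j$, obtained from a fixed chart by rotations. In these charts $F_{j+1}$ reads $\zeta\mapsto A_{j,j+1}\zeta+\Ncal_j(\zeta)$. Recall that $F_{j+1}$ is $e^{C\tau_{j+1}}$-Lipschitz and that $\tau_j=O(\log j)$. By the Cauchy estimates, for almost every sequence there is a constant $B$, independent of $x$, such that
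$$\|D\Ncal_j(\zeta)\|\leq Be^{\epsilon j}|\zeta|\quad\text{for }|\zeta|\leq B^{-1}e^{-\epsilon j}.$$

\begin{lemma}\label{graph}
There is $\delta>0$, depending only on $K$, $B$ and $\gamma$, with the following property. Through every $(K,N)$-regular point $x$ passes a holomorphic graph $\Sigma(x)$ over the ball of radius $\delta/2K$ in $E_0$. It is tangent to $E_0$. In the charts, $F^j|_{\Sigma(x)}$ is $2Ke^{-\gamma j}$-Lipschitz as a function on this ball, for all $j\leq N$. Moreover:
\begin{enumerate}
\item if $N<\infty$, then $F^N(\Sigma(x))$ lies in the linear subspace through $x_N$ tangent to $E_N$;
\item if $N=\infty$, then $\Sigma(x)$ contains every point $y$ such that $\dist(F^jy,x_j)\leq\delta'e^{-\gamma j}$ for all $j\geq0$, where $\delta'>0$ depends only on $K$, $B$ and $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the sequences $\zeta=(\zeta_j)_{0\leq j\leq N}$ with $\|\zeta\|=\sup e^{\gamma j}|\zeta_j|\leq\delta$. For $e\in E_0$, consider the equation
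$$\zeta_j=A_{0j}e+\sum_{i<j}A_{i+1,j}P^E_{i+1}\Ncal_i(\zeta_i)-\sum_{j\leq i<N}(A_{j,i+1}|_{V_j})^{-1}P^V_{i+1}\Ncal_i(\zeta_i).$$
For finite $N$, it says that $\zeta$ is an orbit with $P^E_0\zeta_0=e$ and $\zeta_N\in E_N$. For $N=\infty$, it says that $\zeta$ is an orbit with $P_0^E\zeta_0=e$, because $(A_{jn}|_{V_j})^{-1}P^V_n\zeta_n\to0$ as $n\to\infty$.

The first term has norm at most $K|e|$. For two sequences $\zeta,\zeta'$ we have
$$|\Ncal_i(\zeta_i)-\Ncal_i(\zeta_i')|\leq B\delta\,e^{(\epsilon-2\gamma)i}\|\zeta-\zeta'\|.$$
By \eqref{regular}, the two sums together have Lipschitz constant at most
$$C(\gamma)KB\delta\,\sup_j\,(j+1)e^{-\gamma j/2},$$
which is at most $1/2$ for small $\delta$. For $|e|<\delta/2K$ there is then a unique solution $\zeta(e)$. It is holomorphic and $2K$-Lipschitz in $e$, and $\zeta_0(e)-e$ belongs to $V_0$ and is $O(|e|^2)$. We take for $\Sigma(x)$ the image of $e\mapsto\zeta_0(e)$. The last assertion follows from uniqueness, since $\|P^E_0\|\leq K$.
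\end{proof}

\subsection{Lower bound for the mass of the regular points}

Choose an affine chart $\Cc^s\times\Cc^q$ by applying to a fixed chart a Haar distributed rotation, independent of the sequence. Let $\pi$ be the projection onto $\Cc^s$.

We give the set of pairs $(x,L)$ with $F^N(x)\in L$ the probability measure $D_N^{-q}\,\omega^s|_{(F^N)^{-1}L}\,dL$. Such a pair is \emph{$K$-good} if $x$ is $(K,N)$-regular for a splitting with $E_N=T_{x_N}L$, and if, in our chart,
\begin{equation}\label{transverse}
|x|\leq K\quad\text{and}\quad|\pi(e)|\geq|e|/K\text{ for all }e\in E_0.
\end{equation}
Let $m_{K,N}$ be the measure of the set of $K$-good pairs, and let $m_K=\limsup_Nm_{K,N}$. These numbers increase with $K$.

\begin{lemma}\label{mass}
The expectation being taken over the sequence and the chart, we have $\lim_{K\to\infty}\EE\,m_K\geq\MM(\lambda_{q+1}<0)=\EE\|T_-\|$.
\end{lemma}

\begin{proof}
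\noindent{\bf 1) Estimates under $\MM$.}
By Proposition \ref{expo} and \eqref{expand}, the functions
$$g_1=\sup_{n\geq0}e^{2\gamma n}\|\overline A_{0n}\|,\qquad g_2=\sup_{n\geq0}\|(A_{0n}|_V)^{-1}\|$$
are finite almost everywhere on the invariant set $\{\lambda_{q+1}<0\}$. They are at least $1$, and
$$\log g_1-\log g_1\circ\Theta\leq2\gamma+\log^+\|A_{01}\|,\qquad \log g_2-\log g_2\circ\Theta\leq\log^+\|(A_{01}|_V)^{-1}\|.$$
The right hand sides are integrable, the second one by \eqref{inverse}. By Birkhoff's theorem, $n^{-1}\log g_r\circ\Theta^n$ converges $\MM_\infty$-almost everywhere on this set, for $r=1,2$. The limit is zero, since it is zero in probability. By invariance the same holds under $\MM$. Put
$$\Delta_{ij}=\max\big(e^{2\gamma(j-i)}\|\overline A_{ij}\|,\ \|(A_{ij}|_{V_i})^{-1}\|\big),$$
and let $\Gcal_{K,n}\in\Fcal_n$ be the event that $\Delta_{ij}\leq\sqrt K\,e^{\epsilon i/4}$ for all $0\leq i\leq j\leq n$. We have just shown that $\Gcal_K=\bigcap_n\Gcal_{K,n}$ satisfies $\lim_K\MM(\Gcal_K)\geq\MM(\lambda_{q+1}<0)$.

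\medskip\noindent{\bf 2) Estimates under $\MM_N$.}
Fix $l\geq1$. Proposition \ref{chain} gives
$$\MM_N(\Gcal_{K,N-l})\geq\MM(\Gcal_K)-p^{-1}\|Q^l1-h\|_1.$$
For the last $l$ steps we use \eqref{push}:
$$\MM_N\Big(\max_{N-l\leq i\leq j\leq N}\Delta_{ij}>e^{\epsilon(N-l)/4}\Big)\leq p^{-1}\,\MM_l\Big(\max_{0\leq i\leq j\leq l}\Delta_{ij}>e^{\epsilon(N-l)/4}\Big).$$
This tends to zero as $N\to\infty$. Since $\Delta_{ij}$ is submultiplicative and $l$ is arbitrary, the event
\begin{equation}\label{forward}
\Delta_{ij}\leq\sqrt K\,e^{\epsilon j/2}\quad\text{for all }0\leq i\leq j\leq N
\end{equation}
has $\MM_N$-measure at least $\MM(\Gcal_K)-o(1)$ as $N\to\infty$.

\medskip\noindent{\bf 3) The angles.}
Extend $\MM_N$ by drawing an $s$-plane $E_N$ at $x_N$ with law $\binom kq\sin^2(V_N,E_N)\,dE_N$. Put $E_j=A_{jN}^{-1}E_N$, and let $L$ be the linear subspace through $x_N$ tangent to $E_N$.

Given the sequence, the law of $(x,L)$ is the measure on pairs defined above. Indeed, by unitary invariance, for any function $\psi(y,E)\geq0$ the current $\int\psi(y,T_yL)\,[L]\,dL$ is the form whose value on a $q$-plane $V'$ at $y$ is $\binom kq\int\psi(y,E)\sin^2(V',E)\,dE$. It is enough to pull this identity back by $F^N$ outside the critical set.

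As a function of $V$, the quantity $\Jac(F^N,V)\sin^2(V_N,E_N)$ is proportional to $\sin^2(V,E_0)$. So the law of $V$, given the sequence and $(x,L)$, is $\binom kq\sin^2(V,E_0)\,dV$. The probability that $\sin(V,E_0)\leq t$ is therefore at most $\binom kqt^2$. By \eqref{push}, the same bound holds at each time $j\leq N$, up to the factor $1/p$. Outside a set of probability $O(1/K)$, uniformly in $N$, we thus have
\begin{equation}\label{angles}
\sin(V_j,E_j)\geq K^{-1/2}e^{-\epsilon j/2}\quad\text{for all }0\leq j\leq N.
\end{equation}
Now $\|P_j^V\|\leq1/\sin(V_j,E_j)$ and $\|A_{ij}P^E_i\|\leq\|\overline A_{ij}\|/\sin(V_j,E_j)$. Hence \eqref{forward} and \eqref{angles} imply \eqref{regular}.

Finally, by homogeneity, the probability over the chart that \eqref{transverse} fails does not depend on $(x,E_0)$, and it tends to zero as $K\to\infty$. So $\liminf_N\EE\,m_{K,N}\geq\MM(\Gcal_K)-\varepsilon_K$, where $\varepsilon_K\to0$. As $m_{K,N}\leq1$, Fatou's lemma gives the same lower bound for $\EE\,m_K$.
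\end{proof}

\subsection{Laminar character of the limit}

Fix a typical sequence and a chart, and let $K$ be a positive integer. By Lemma \ref{graph} and the inverse function theorem, there are constants $r_K>0$ and $C_K$, independent of $N$, with the following property. If $(x,L)$ is $K$-good, then $(F^N)^{-1}L$ contains the image of a holomorphic section $\varphi$ of $\pi$ through $x$, defined over the ball $B(\pi x,r_K)$, such that
\begin{equation}\label{lip}
F^j\circ\varphi\text{ is }C_Ke^{-\gamma j}\text{-Lipschitz for }0\leq j\leq N.
\end{equation}
We may assume that $C_K$ increases with $K$.

Choose a dyadic system of grids in $\Cc^s$ such that $\sigma$ does not charge the preimages of the walls. A generic translate of any system will do. For each $K$ we select one of these grids, finer than the previous one. We take its cubes so small that their diameter $r$ satisfies $4r<r_K$ and $2C_Kr<\delta'$, where $\delta'$ is given by Lemma \ref{graph}. We also require that sections satisfying \eqref{lip} over a doubled cube, and meeting $\{|x|\leq K\}$, remain in $\{|x|\leq2K\}$.

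Let $\Ccal$ be an open cube of this grid. A \emph{good island of order $N$} over $\Ccal$ is a graph $\Gamma=\varphi(\Ccal)$ such that:
\begin{itemize}
\item $\varphi$ is a holomorphic section of $\pi$ over the doubled cube, and satisfies \eqref{lip};
\item $\varphi(\overline\Ccal)$ contains a $(K,N)$-regular point $x$ with $|x|\leq K$.
\end{itemize}
Only finitely many cubes carry good islands. The good islands of order $N$ form a compact space $\Ical_N$. These spaces decrease with $N$, and their intersection is $\Ical_\infty$.

\medskip\noindent{\bf 1) Passage to the limit.}
Put
$$S_N=D_N^{-q}\int\sum_{\Gamma\in\Ical_N,\ \Gamma\subset(F^N)^{-1}L}[\Gamma]\;dL=\int[\Gamma]\,d\nu_N(\Gamma).$$
Two distinct islands meet in a set of zero volume, so $S_N\leq R_N$. If $(x,L)$ is $K$-good and $\pi x$ is not on a wall, then $x$ lies on one of the islands in the sum. So $\|S_N\|\geq m_{K,N}$.

The volume of an island is a continuous positive function on $\Ical_0$, hence the $\nu_N$ have bounded mass. Take a subsequence along which $m_{K,N}\to m_K$ and $\nu_N$ converges. Its limit $\nu^K$ is carried by $\Ical_\infty$, and
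$$\int[\Gamma]\,d\nu^K\leq T^q,\qquad \Big\|\int[\Gamma]\,d\nu^K\Big\|\geq m_K.$$

\medskip\noindent{\bf 2) The leaves are disjoint.}
Define $\Lcal_K$ inductively as the union of $\Ical_\infty$ and of the restrictions to the new cubes of the elements of $\Lcal_{K-1}$, with $\Lcal_0$ empty. This is a compact family of graphs, and all of them satisfy \eqref{lip} for every $j$. We claim that two of them are disjoint or equal.

For two restrictions this holds by induction. Let $\Gamma\in\Ical_\infty$, with regular point $x$, and suppose that $\Gamma'\in\Lcal_K$ meets $\Gamma$. Every $y\in\Gamma\cup\Gamma'$ satisfies $\dist(F^jy,x_j)\leq2C_Kr\,e^{-\gamma j}$ for all $j$. By Lemma \ref{graph}, both graphs lie in the manifold $\Sigma(x)$, which has dimension $s$. So they coincide near their common point, and hence everywhere.

\medskip\noindent{\bf 3) Conclusion.}
Let $\mu_K$ be the maximum of $\nu^K$ and of the measure induced on $\Lcal_K$ by $\mu_{K-1}$, with $\mu_0=0$. Put $T_K=\int[\Gamma]\,d\mu_K$. This current is uniformly laminar over each cube, and $T_K\geq T_{K-1}$.

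We also have $T_K\leq T^q$. Indeed, a Hahn decomposition of $\Lcal_K$ writes $T_K$ as the sum of two currents, each dominated by $T^q$. As the leaves are disjoint, these currents are carried by disjoint Borel sets.

On each leaf, \eqref{lip} bounds $a_{q+1}(A_{0j})$ by a constant times $e^{-\gamma j}$. So $T_K$ is carried by $\{\lambda_{q+1}<0\}$, and therefore $T_K\leq T_-$. We have obtained
$$m_K\leq\|T_K\|\leq\|T_-\|.$$
By Lemma \ref{mass}, $m_K$ increases to $\|T_-\|$ for almost every sequence and almost every chart. Thus $T_K$ increases to $T_-$, which is laminar, and its leaves are exponentially contracted by \eqref{lip}. This proves (2) and completes the proof of Theorem \ref{thm2}.

Outside $J_{q+1}$ we have $T^q=T_-$ by (3). Theorem \ref{thm1} follows.

\section{Examples}\label{examples}

Let $\mm$ be the law of $u\circ f$, with $f$ fixed and $u$ Haar distributed. Then $p=1$ and $Q\psi=w(f,\cdot)\int\psi\,dz$. Under $\MM$, the flags $z_n$ are independent with law $w(f,z)\,dz$. So almost everywhere
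$$2\lambda_{q+1}=\Lambda_q(f):=\int_X\xi(f,z)\,w(f,z)\,dz.$$
By Theorem \ref{thm2}, if $\Lambda_q(f)<0$ then $T^q$ is almost surely laminar on all of $\Pp^k$. If $\Lambda_q(f)\geq0$, then almost surely $J_q=J_{q+1}$, and $T^q$ dominates no non-zero woven current in any open set.

For the first case, take $g_t=[x_0^d:\dots:x_q^d:tx_{q+1}^d:\dots:tx_k^d]$. As $t\to0$, the map $g_t$ converges to a rational map $g_0$ onto $\Pp^q$, away from a linear subspace of codimension $q+1$. We have $\int w(g_0,z)\,dz=1$, hence $w(g_t,\cdot)\to w(g_0,\cdot)$ in $L^1$. On compact sets where $g_0$ is defined and $w(g_0,\cdot)>0$, we have $\xi(g_t,\cdot)\leq2\log|t|+O(1)$. Everywhere, $\xi(g_t,\cdot)\leq C\log(1/|t|)$. Therefore $\Lambda_q(g_t)\to-\infty$. Note that these random systems have no proper trapping region.

For the second case, take for the components of $f$ independent Gaussian polynomials of degree $d$, with the unitarily invariant law. At any given point, $Df$ is distributed as $\sqrt d\,G/|Z|$ in orthonormal frames. Here $G$ is a standard Gaussian $k\times k$ matrix, and $Z$ is an independent standard Gaussian vector of $\Cc^{k+1}$. The mean value of $\Lambda_q(f)$ is thus $\log d+c$, where $c$ is finite and depends only on $k$ and $q$. For every large $d$ there are consequently endomorphisms with $\Lambda_q(f)>0$.

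\begin{thebibliography}{00}

\bibitem{A} V. Araújo, \textit{Attractors and time averages for random maps}, Ann. Inst. H. Poincaré Anal. Non Linéaire, {\bf 17} (2000), 307--369.
\bibitem{Ba} T. Bayraktar, \textit{Ergodic properties of random holomorphic endomorphisms of $\Pp^k$}, arXiv:1305.6342.
\bibitem{BJ} E. Bedford and M. Jonsson, \textit{Dynamics of regular polynomial endomorphisms of $\Cc^k$}, Amer. J. Math., {\bf 122} (2000), 153--212.
\bibitem{BLS} E. Bedford, M. Lyubich and J. Smillie, \textit{Polynomial diffeomorphisms of $\Cc^2$. IV: The measure of maximal entropy and laminar currents}, Invent. Math., {\bf 112} (1993), 77--125.
\bibitem{BDR} F. Bianchi, T.-C. Dinh and K. Rakhimov, \textit{Hölder continuity and laminarity of the Green currents for Hénon-like maps}, arXiv:2407.01984.
\bibitem{Da} S. Daurat, \textit{Hyperbolic saddle measures and laminarity for holomorphic endomorphisms of $\Pp^2\Cc$}, arXiv:1603.08036.
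\bibitem{dT1} H. de Thélin, \textit{Sur la laminarité de certains courants}, Ann. Sci. École Norm. Sup., {\bf 37} (2004), 304--311.
\bibitem{dT2} H. de Thélin, \textit{Un phénomène de concentration de genre}, Math. Ann., {\bf 332} (2005), 483--498.
\bibitem{dT3} H. de Thélin, \textit{Un critère de laminarité locale en dimension quelconque}, Amer. J. Math., {\bf 130} (2008), 187--205.
\bibitem{dT4} H. de Thélin, \textit{Endomorphismes aléatoires dans les espaces projectifs I, II}, arXiv:1205.1601 and arXiv:1209.3597.
\bibitem{Di} T.-C. Dinh, \textit{Suites d'applications méromorphes multivaluées et courants laminaires}, J. Geom. Anal., {\bf 15} (2005), 207--227.
\bibitem{Du1} R. Dujardin, \textit{Laminar currents in $\Pp^2$}, Math. Ann., {\bf 325} (2003), 745--765.
\bibitem{Du2} R. Dujardin, \textit{Fatou directions along the Julia set for endomorphisms of $\Cc\Pp^k$}, J. Math. Pures Appl., {\bf 98} (2012), 591--615.
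\bibitem{Du3} R. Dujardin, \textit{A non-laminar dynamical Green current}, Math. Ann., {\bf 365} (2016), 77--91.
\bibitem{FS1} J. E. Fornæss and N. Sibony, \textit{Complex dynamics in higher dimension II}, Ann. of Math. Stud., {\bf 137} (1995), 135--182.
\bibitem{FS2} J. E. Fornæss and N. Sibony, \textit{Hyperbolic maps on $\Pp^2$}, Math. Ann., {\bf 311} (1998), 305--333.
\bibitem{FW} J. E. Fornæss and B. Weickert, \textit{Random iteration in $\Pp^k$}, Ergodic Theory Dynam. Systems, {\bf 20} (2000), 1091--1109.
\bibitem{K} H. Kesten, \textit{Sums of stationary sequences cannot grow slower than linearly}, Proc. Amer. Math. Soc., {\bf 49} (1975), 205--211.
\bibitem{P} H. Peters, \textit{Non-autonomous dynamics in $\Pp^k$}, Ergodic Theory Dynam. Systems, {\bf 25} (2005), 1295--1304.
\bibitem{R} D. Ruelle, \textit{Ergodic theory of differentiable dynamical systems}, Publ. Math. Inst. Hautes Études Sci., {\bf 50} (1979), 27--58.

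\end{thebibliography}
\end{document}
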